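# Gauss maps and convolution groups in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a complex abelian variety, a theorem of Krämer turns the Gauss map of a characteristic cycle into a diagonalizable subgroup of the convolution group, on which the monodromy acts through the normalizer. We prove this theorem for all $\ell$-adic perverse sheaves over any field, with no assumption on ramification, separability or semisimplicity, and we give a version with modular coefficients. Microlocalization is replaced by one vanishing cycle functor and a construction of Drinfeld from the theory of shtukas. Over algebraically closed fields, we also show that the subgroup normally generates the whole group if the Gauss map is finite in codimension one. It follows that irreducible local systems of any rank on smooth subvarieties give minuscule representations in every characteristic.

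## 1. Introduction

A perverse sheaf on an abelian variety generates a Tannakian category under convolution. The resulting algebraic groups control the monodromy of families of subvarieties [LS, JKLM] and, over finite fields, the distribution of character sums [FFK]. In characteristic zero they are usually computed with Krämer's theorem [Kr1, th. 1.7], which reads the fiber of a Gauss map as a system of weights. Whether it has an $\ell$-adic version over other fields is left open in [Kr1, rem. 1.11]. We prove one over every field.

### 1.a. Motivation and outline

The following example shows what one hopes for, and one way in which the statement must change.

**Example 1.1.** Let $Z$ be an irreducible subvariety of an abelian variety, and consider the zeros of a general invariant $1$-form on its smooth locus.

(a) Over $\mathbb C$ these zeros are weights of a diagonalizable subgroup in the convolution group of the intersection complex of $Z$. If $Z$ is smooth with trivial stabilizer, it follows that the group acts by a minuscule representation [Kr1, cor. 1.10].

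(b) In characteristic $p$ all the zeros can be multiple. On a supersingular elliptic curve $E$, the invariant differential is $dh$ for a rational function $h$. The curve $h(x)=h(y)^{p+1}$ in $E\times E$ has conormal direction $[1:-h(y)^p]$, so its Gauss map is dominant and inseparable.

The correspondence in (a) has been developed further in [Kr2, LS, JKLM], always in characteristic zero. In positive characteristic one has generic vanishing [We1, RS], results on groups of components [We2], and the characteristic cycles of Beilinson and Saito [Be, Sa1]. There is however no counterpart of the microdifferential modules used in [Kr1]; see [Sa3] for partial results. Vanishing cycles are not a direct substitute. They depend on a test function, and their dimension falls short of the expected multiplicity by a Swan conductor.

We avoid constructing a microlocal tensor functor. Instead we take vanishing cycles for a single function at the origin. On a convolution product of $n$ sheaves, these split according to the $n$-tuples of points in the Gauss fibers with sum zero. The splittings obey the fusion rules of V. Lafforgue's work on shtukas, and a construction of Drinfeld [La, LZ] then yields a homomorphism from a diagonalizable group to the convolution group. To find its weights we need only an *upper* bound on the dimension of vanishing cycles, so Swan conductors do no harm.

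After stating the results, we deduce the applications in section 2. The main theorem is proved in sections 3 and 4, which do not use section 2.

### 1.b. The Tannakian setting

Let $A$ be an abelian variety of dimension $g\geq1$ over a field $k$. Let $\ell$ be a prime invertible in $k$, and let $F$ be $\overline{\mathbb Q}_\ell$ or $\overline{\mathbb F}_\ell$. We write $s:A^n\to A$ for the sum morphisms and $\delta_a$ for the skyscraper sheaf at $a\in A(k)$. The convolution $Q_1*Q_2=Rs_*(Q_1\boxtimes Q_2)$ makes $D^b_c(A,F)$ a rigid tensor category with unit $\delta_0$ and dual $Q^\vee=[-1]^*DQ$.

By (1.3) below, a perverse sheaf has Euler characteristic $\chi(Q)=\chi(A_{\bar k},Q)\geq0$. It is called *negligible* if $\chi(Q)=0$. As in [KW], let $\mathrm M(A)$ be the Serre quotient of the category of perverse sheaves by the negligible ones. Let $\langle P\rangle\subset\mathrm M(A)$ be the full subcategory of subquotients of sums of convolution products of $P$ and $P^\vee$. The next statement is well known in the usual settings, and we check it in our generality in section 4.a.

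**Proposition 1.2.** *For every perverse sheaf $P$ there are an affine group scheme $G=G(P)$ of finite type over $F$ and a tensor equivalence $\omega:\langle P\rangle\to\operatorname{Rep}(G)$. The representation $\omega(P)$ is faithful, and $\dim\omega(Q)=\chi(Q)$ for all $Q$.*

If $k$ is not algebraically closed, $G$ is the arithmetic convolution group.

### 1.c. Gauss maps and weights

Let $V$ be the affine space of invariant $1$-forms, so that $T^*A=A\times V$. The *Gauss map* of $P$ is the projection $\gamma:\operatorname{SS}(P)\to V$ from its singular support. Let $\Omega\supset\bar k$ be an algebraic closure of $K=k(V)$, and let $\xi\in V(K)$ be the tautological point.

For a perverse sheaf $Q$ and $a\in A(\Omega)$, consider the local intersection number
$$m_a(Q)=\bigl(\operatorname{CC}(Q)\cdot(A\times\{\xi\})\bigr)_{(a,\xi)}$$
of its characteristic cycle. This is nonzero precisely for the finitely many $a$ with $(a,\xi)\in\operatorname{SS}(Q)$. Such a point lies on a unique component $\Lambda$ of $\operatorname{SS}(Q)_{\bar k}$. If $m_\Lambda(Q)$ is the multiplicity of $\Lambda$ in $\operatorname{CC}(Q)$, then
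$$m_a(Q)=m_\Lambda(Q)\cdot[\bar k(\Lambda):\bar k(V)]_{\mathrm{insep}}.$$
The zero section and $A\times\{\xi\}$ are both fibers of the proper map $T^*A\to V$, so Saito's index formula gives
$$\chi(Q)=\sum_a m_a(Q).\tag{1.3}$$
In particular $m_a(Q)$ depends only on the image of $Q$ in $\mathrm M(A)$. Put
$$X=\langle\,a\in A(\Omega)\mid m_a(P)>0\,\rangle\qquad\text{and}\qquad T=\operatorname{Hom}(X,\mathbb G_m),$$
where $T$ is viewed as a group scheme over $F$. The *monodromy group* $\operatorname{Gal}(\gamma)$ is the group of permutations of $\gamma^{-1}(\xi)(\Omega)$ induced by $\operatorname{Aut}(\Omega/K)$. It acts faithfully on $X$, hence on $T$.

**Theorem 1.4.** *Let $P$ be any perverse sheaf on $A$. There is a closed embedding $T\hookrightarrow G=G(P)$ with the following properties.*

*(a) For every $Q\in\langle P\rangle$ and $a\in X$, the weight $a$ occurs in $\omega(Q)$ with multiplicity $m_a(Q)$. For $a\notin X$ one has $m_a(Q)=0$.*

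*(b) Every element of $\operatorname{Gal}(\gamma)$ acts on $T_{\mathrm{red}}$ as conjugation by an element of $G(F)$. In particular, if $F=\overline{\mathbb Q}_\ell$, or if $X$ has no $\ell$-torsion, then*
$$\operatorname{Gal}(\gamma)\hookrightarrow W(G,T)=N_G(T)/Z_G(T).$$

For $k=\mathbb C$ this recovers [Kr1, th. 1.7], as explained in section 2.a. Example 1.1(b) and formula (1.3) show that the inseparable degree cannot be omitted from the multiplicities.

For $F=\overline{\mathbb Q}_\ell$, part (a) also implies that $Q\mapsto\sum_a m_a(Q)[a]$ is a homomorphism of $\lambda$-rings, which over $\mathbb C$ is the starting point of [Kr2]. Thus the $n$-th Adams operation acts on Gauss fibers as multiplication by $n$, even when the characteristic divides $n$.

### 1.d. Normal generation and minuscule representations

Now let $k$ be algebraically closed. We say that $\gamma$ is *finite in codimension one* if it is finite over the complement of a closed subset of codimension at least two in $V$. Since $\operatorname{SS}(P)$ has pure dimension $g$, this means that none of its components maps onto a hypersurface. In that case $T$ is large in the following sense.

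**Theorem 1.5.** *Suppose that $k=\bar k$ and that $\gamma$ is finite in codimension one.*

*(a) Every object of $\langle P\rangle$ whose weights lie in $A(k)$ is a direct sum of objects $\delta_a$.*

*(b) No proper closed normal subgroup of $G$ contains $T$, and $G=G^\circ\cdot T$.*

The hypothesis on $\gamma$ cannot be dropped. On a complex elliptic curve $E$, the intermediate extension of an irreducible local system of rank two on $E\setminus\{0\}$ has $T=1$ and $G\neq1$. The equality $G=G^\circ T$ is a form of the almost connectedness studied in [We2] and [Kr1, th. 1.5]; we do not use those results.

An irreducible representation of a connected reductive group is *minuscule* if the Weyl group is transitive on its weights.

**Theorem 1.6.** *Let $k=\bar k$ and $F=\overline{\mathbb Q}_\ell$. Suppose that $P$ is simple, that $\gamma$ is finite in codimension one, and that exactly one component of $\operatorname{SS}(P)$ dominates $V$. Then $\omega(P)|_{G^\circ}$ is a direct sum of minuscule representations. It is irreducible if $P$ is not isomorphic to its translate by any nonzero point of $A(k)$.*

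**Corollary 1.7.** *Let $k=\bar k$, and let $Z\subset A$ be a smooth irreducible closed subvariety with $\chi(Z)\neq0$. Let $P=L[\dim Z]$, where $L$ is an irreducible $\overline{\mathbb Q}_\ell$-local system of any rank on $Z$. Then $G^\circ$ has no factor of type $G_2$, $F_4$ or $E_8$. If no nonzero point of $A(k)$ stabilizes $Z$, then $\omega(P)|_{G^\circ}$ is minuscule. If moreover $d=\chi(P)$ is prime, then $G\supseteq\mathrm{SL}_d$.*

Even over $\mathbb C$, local systems of higher rank are not covered by [Kr1, cor. 1.10], which requires multiplicity one.

**Remark 1.8.** The proof in [Kr1] also puts local systems on the characteristic variety, whose monodromy lies in $N_G(T)$. We do not construct such local systems. For $F=\overline{\mathbb F}_\ell$ we do not know whether $T_{\mathrm{red}}$ can always be replaced by $T$ in theorem 1.4(b).

### 1.e. Facts on characteristic cycles

Let $Y$ be a smooth variety over an algebraically closed field. For a function $h$ on $Y$, we normalize vanishing cycles by the triangle
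$$\phi_h(Q)\to Q|_{h=0}\to\psi_h(Q)\to.$$
Then $\phi_h$ commutes with proper direct images and is exact for the perverse $t$-structure [Il, §4]. We use the following results.

- **(C1)** The singular support $\operatorname{SS}(Q)\subset T^*Y$ is closed, conic and of pure dimension $\dim Y$. It is the union of the singular supports of the perverse constituents of $Q$. A smooth morphism from $Y$ to a smooth variety is universally locally acyclic for $Q$ if no nonzero covector pulls back into $\operatorname{SS}(Q)$ [Be, §1].
- **(C2)** For perverse $Q$, the cycle $\operatorname{CC}(Q)$ is effective with support $\operatorname{SS}(Q)$. It is additive, invariant under Verdier duality, and compatible with extension of the base field. For projective $Y$, its intersection number with the zero section is $\chi(Y,Q)$ [Sa1, §5 and th. 7.13].
- **(C3)** Let $Q$ be perverse and $h(y)=0$. Suppose that near $y$, the graph of $dh$ meets $\operatorname{SS}(Q)$ at most over $y$. Then $\phi_h(Q)_y$ lies in degree zero, and its dimension plus its Swan conductor is $(\operatorname{CC}(Q)\cdot dh)_y$ [Sa1, th. 5.9].
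- **(C4)** For perverse sheaves, $\operatorname{CC}(Q_1\boxtimes Q_2)=\operatorname{CC}(Q_1)\times\operatorname{CC}(Q_2)$ [Sa2].
- **(C5)** On $A$, the set $\operatorname{SS}(Q_1*Q_2)$ lies in the image of $\operatorname{SS}(Q_1)\times_V\operatorname{SS}(Q_2)$ under $(x,y,v)\mapsto(x+y,v)$. This follows from (C4) and the estimate for proper direct images in [Be, §2].

These references treat finite coefficients. A perverse $\overline{\mathbb Q}_\ell$-sheaf has a torsion-free perverse integral model, whose reduction is perverse with the same singular support and characteristic cycle. The statements then hold for $\overline{\mathbb Q}_\ell$ as well [Ba, UYZ].

## 2. Geometric applications

In this section $k$ is algebraically closed, and we assume theorem 1.4.

### 2.a. Special covectors

In [Kr1] the subgroup is attached to a very general closed point of $V$. In fact any point with finite fiber will do.

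**Corollary 2.1.** *Let $u\in V(k)$ be such that $\gamma^{-1}(u)$ is finite, and let $X_u\subset A(k)$ be the group generated by this fiber. Then $\operatorname{Hom}(X_u,\mathbb G_m)$ embeds in $G$, and its weights on $\omega(P)$ form the zero-cycle $\operatorname{CC}(P)\cdot(A\times\{u\})$.*

*Proof.* Choose a valuation ring of $\Omega$ that dominates $\mathscr O_{V,u}$ and has residue field $k$. It defines a specialization homomorphism $A(\Omega)\to A(k)$. By conservation of number, this sends $\sum_a m_a(P)[a]$ to $\operatorname{CC}(P)\cdot(A\times\{u\})$, whose support is all of $\gamma^{-1}(u)$. So $X\to X_u$ is surjective, and we restrict to the corresponding subgroup of $T$. ∎

For $k=\mathbb C$ and very general $u$, the map $X\to X_u$ is bijective. Indeed, each of the countably many nonzero elements of $X$ can specialize to zero only over a proper closed subset of $V$.

Any perverse sheaf with complex coefficients has a model over a finitely generated ring. It therefore becomes $\ell$-adic under a suitable isomorphism $\mathbb C\simeq\overline{\mathbb Q}_\ell$, with the same convolution group [BBD, §6.1]. For a holonomic module $\mathscr M$, the de Rham functor preserves characteristic cycles and gives an embedding $G(\mathrm{DR}(\mathscr M))\hookrightarrow G(\mathscr M)$. In this way theorem 1.4 contains [Kr1, th. 1.7].

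### 2.b. A criterion for skyscraper sheaves

The geometric input for theorem 1.5 is the purity of the branch locus.

**Lemma 2.2.** *Let $Q$ be perverse with $\operatorname{SS}(Q)\subset(S\times V)\cup(A\times\Sigma)$, where $S\subset A(k)$ is finite and $\Sigma\subset V$ is a closed cone of codimension at least two. Then in $\mathrm M(A)$,*
$$Q\simeq\bigoplus_{a\in S}\mathscr H^0(Q)_a\otimes\delta_a.$$

*Proof.* If $g=1$, then $\Sigma$ is empty and $Q$ is supported on $S$. So let $g\geq2$. Adjunction gives an epimorphism of perverse sheaves from $Q$ onto the right hand side. By (1.3), its kernel is negligible once we know that
$$\dim\mathscr H^0(Q)_a=m_a(Q)\qquad\text{for all }a\in S.\tag{2.3}$$

Fix $a\in S$ and a plane in $V$ that contains no nonzero point of $\Sigma$. Choose functions $z_1,z_2$ vanishing at $a$ whose differentials at $a$ span this plane. On a small neighborhood $U$ of $a$, the map $\pi=(z_1,z_2):U\to\mathbb A^2$ is smooth and pulls back no nonzero covector into $A\times\Sigma$. We may assume $U\cap S=\{a\}$. By (C1), $\pi$ is then universally locally acyclic for $Q$ on $U\setminus\{a\}$.

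We claim that $\psi_{z_1}(Q)_a$ lies in degrees $\leq-2$. By passing to the reduction of an integral model and using Nakayama's lemma, we may assume that the coefficients are finite. Let $D$ be the strict henselization of $\mathbb A^2$ at the origin, and let $C$ be the derived direct image of $Q$ under $A_{(a)}\to D$.

Local acyclicity fails at most at $a$. Hence the cohomology sheaves of $C$ are constructible and locally constant on $D\setminus\{0\}$ [Sa1, prop. 2.8 and cor. 2.9]. By purity $D\setminus\{0\}$ is simply connected, so they are constant there.

The stalk of $C$ at a geometric generic point $\bar\eta$ is $R\Gamma(A_{(a)}\times_D\bar\eta,Q)$. This scheme is a limit of affine schemes étale over the geometric generic fiber of $\pi$, and on that fiber $Q$ lies in ${}^pD^{\leq-2}$. By Artin vanishing the stalk lies in degrees $\leq-2$, and so does $C|_{D\setminus\{0\}}$.

Finally, $\psi_{z_1}(Q)_a$ is the cohomology of $C$ on the Milnor fiber of the first coordinate $D\to\mathbb A^1$. This Milnor fiber maps to $D\setminus\{0\}$. It is acyclic for constant sheaves because the coordinate is a smooth morphism. The claim follows.

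The triangle of vanishing cycles now gives $H^0(\phi_{z_1}(Q)_a)\simeq\mathscr H^0(Q)_a$. Inertia acts trivially on this space, so its Swan conductor is zero. The only possible component of $\operatorname{SS}(Q)$ through $(a,dz_1(a))$ is $\{a\}\times V$, which has multiplicity $m_a(Q)$ and meets the graph of $dz_1$ transversally. So (C3) gives (2.3). ∎

*Proof of theorem 1.5.* (a) Let $\Sigma\subset V$ be the closed cone over which $\gamma$ is not finite. Every object of $\langle P\rangle$ is represented by a perverse subquotient $Q$ of ${}^pH^0$ of a sum of convolution products of $P$ and $P^\vee$. By (C1) and (C5), $\operatorname{SS}(Q)$ is finite over $V\setminus\Sigma$. So each of its components either dominates $V$ or lies in $A\times\Sigma$.

If the weights of $\omega(Q)$ lie in $A(k)$, then by theorem 1.4(a) the dominant components have the form $\{a\}\times V$. Hence lemma 2.2 applies.

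(b) By (a), a representation of $G$ that is trivial on $T$ is trivial. This proves the first claim. The weights of a representation of $G/G^\circ$ are torsion points, so they lie in $A(k)$. By (a), any such representation is a sum of characters, and therefore $G/G^\circ$ is commutative. Thus $G^\circ T$ is normal in $G$, and so it equals $G$. ∎

### 2.c. Minuscule representations

As in [Kr1], the point is that the Gauss fiber is a single monodromy orbit. A convexity argument takes the place of multiplicity one.

*Proof of theorem 1.6.* The representation $W=\omega(P)$ is faithful and irreducible, so $G$ is reductive. Choose a maximal torus of $G^\circ$ containing $T^\circ$. For the first claim we must show that every root $\alpha$ satisfies
$$|\langle\lambda,\alpha^\vee\rangle|\leq1\qquad\text{for all weights }\lambda\text{ of }W.\tag{2.4}$$

The finite group $\operatorname{Gal}(\gamma)$ is transitive on the Gauss fiber. By theorem 1.4(a), the weights of $T^\circ$ on $W$ therefore lie on a sphere for an invariant Euclidean norm on $X\otimes\mathbb R$. If (2.4) fails for $\alpha$, then $W$ has three weights $\lambda,\lambda-\alpha,\lambda-2\alpha$. A sphere contains no three distinct collinear points, so $\alpha$ is trivial on $T^\circ$.

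Condition (2.4) is invariant under the Weyl group, and the Weyl orbit of a root spans the same rational vector space as all the roots of its simple factor. So (2.4) holds for all roots of every simple ideal of $\operatorname{Lie}(G)$ on which $T^\circ$ acts nontrivially.

Let $\mathfrak h$ be the sum of the remaining simple ideals. It is stable under $G^\circ$ and under $T$, hence under $G$ by theorem 1.5(b). Its $T$-weights are torsion points, so it is a sum of characters of $G$ by theorem 1.5(a). Since $\mathfrak h$ is semisimple, this forces $\mathfrak h=0$.

For the second claim, $\operatorname{End}_{G^\circ}(W)$ is a representation of $G/G^\circ$, hence a sum of characters $\omega(\delta_a)$. Each summand gives an isomorphism $\delta_a*P\simeq P$. If this forces $a=0$, then $\operatorname{End}_{G^\circ}(W)=\operatorname{End}_G(W)=F$. ∎

*Proof of corollary 1.7.* Here $\operatorname{SS}(P)$ is the conormal bundle of $Z$. It is irreducible, and it dominates $V$ because $\chi(Z)\neq0$. So theorem 1.6 applies. The remaining claims follow from the list of minuscule representations [Kr1, §1.e]. There are no nontrivial ones in types $G_2,F_4,E_8$, and those of prime dimension $d$ are the standard representation of $\mathrm{SL}_d$ and its dual. ∎

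## 3. Fusion functors

This section contains the group-theoretic half of the proof of theorem 1.4. Let $G$ be an affine group scheme of finite type over an algebraically closed field $F$, and let $\Gamma$ be an abelian group.

### 3.a. The axioms

A *fusion functor* is an exact $F$-linear functor $H:\operatorname{Rep}(G)\to\operatorname{Vect}(F)$ with $\dim H(\mathbf 1)=1$, together with decompositions
$$H(W_1\otimes\cdots\otimes W_n)=\bigoplus_{\mathbf a\in\Gamma^n}H_{\mathbf a}(W_1,\dots,W_n)\qquad(n\geq1)$$
and integers $m_a(W)\geq0$ for $a\in\Gamma$, subject to three conditions.

- **(F1)** The decompositions are natural in each $W_i$ and compatible with permutations of the factors.
- **(F2)** They are compatible with merging two factors:
$$H_{(c,a_3,\dots,a_n)}(W_1\otimes W_2,W_3,\dots,W_n)=\bigoplus_{a_1+a_2=c}H_{(a_1,\dots,a_n)}(W_1,\dots,W_n).$$
- **(F3)** One has $m_0(\mathbf 1)=1$, $m_{-a}(W^\vee)=m_a(W)$, $\sum_a m_a(W)=\dim W$, and
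$$\dim H_{\mathbf a}(W_1,\dots,W_n)\leq m_{a_1}(W_1)\cdots m_{a_n}(W_n).$$

We do not assume that $H$ is faithful or a tensor functor. An automorphism $\sigma$ of $\Gamma$ is a *symmetry* if $m_{\sigma a}=m_a$ for all $a$, and some automorphism $\theta$ of the functor $H$ carries each $H_{\mathbf a}$ to $H_{\sigma\mathbf a}$.

Fix a faithful representation $W_0$. Let $X\subset\Gamma$ be the subgroup generated by the finite set $S=\{a\mid m_a(W_0)>0\}$, and put $T=\operatorname{Hom}(X,\mathbb G_m)$.

**Theorem 3.1.** *For any fusion functor there is a closed embedding $T\hookrightarrow G$ such that*

*(a) for all $W\in\operatorname{Rep}(G)$ and $a\in\Gamma$, the weight $a$ has multiplicity $m_a(W)$ in $W$, and*

*(b) every symmetry acts on $T_{\mathrm{red}}$ as conjugation by an element of $G(F)$.*

The proof occupies the rest of this section. Replacing $W_0$ by $W_0\oplus W_0^\vee$, we assume that $W_0$ is self-dual. This is harmless, since by (a) the two choices give the same group $X$.

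### 3.b. A family of homomorphisms

Following Drinfeld's idea [La, LZ], we evaluate $H$ on the regular representation. Extend $H$ and its decompositions to infinite-dimensional representations by filtered colimits. Let $\mathscr O=\mathscr O(G)$, with $G$ acting by left translation, and put
$$N=H(\mathscr O).$$
Right translation makes $N$ a representation of $G$. By exactness, $N^G=H(\mathbf 1)$ is a line, and we choose a generator $\nu$ of it.

Write $|W|$ for the vector space underlying $W$, with trivial action. View $W\otimes\mathscr O$ as the space of functions $\varphi:G\to W$. The rule $\varphi\mapsto(x\mapsto x^{-1}\varphi(x))$ defines an isomorphism of representations
$$\tau_W:W\otimes\mathscr O\xrightarrow{\ \sim\ }|W|\otimes\mathscr O.$$
It is natural in $W$, and $\tau_{W\otimes W'}$ is obtained by applying $\tau_{W'}$ and then $\tau_W$. It turns right translation into the tensor product of the action on $W$ with right translation. Hence it identifies
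$$H(W\otimes\mathscr O)\simeq W\otimes N$$
as representations of $G$. Let
$$e_a^W\in\operatorname{End}(W\otimes N)=\operatorname{End}(W)\otimes\operatorname{End}(N)$$
be the projector onto $\bigoplus_bH_{(a,b)}(W,\mathscr O)$. By (F1) it is natural in $W$ and commutes with $G$. By (F3) it vanishes unless $m_a(W)>0$.

**Lemma 3.2.** *Identify $H(W_1\otimes\cdots\otimes W_n\otimes\mathscr O)$ with $W_1\otimes\cdots\otimes W_n\otimes N$. Then the projector onto the sum of the summands with $a_i=a$ is $e_a^{W_i}$, acting on the factors $W_i$ and $N$.*

*Proof.* By (F1) we may assume $i=1$. Put $W'=W_2\otimes\cdots\otimes W_n$. By (F1) and (F2), our projector is the one for the pair $(W_1,W'\otimes\mathscr O)$. By naturality in the second variable, $\tau_{W'}$ carries it to the projector for the pair $(W_1,|W'|\otimes\mathscr O)$. Again by naturality, the latter is the projector for $(W_1,\mathscr O)$ tensored with the identity of $|W'|$. Now apply $\tau_{W_1}$. ∎

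For $n=2$, the lemma shows that $e_a^W$ and $e_b^{W'}$ commute on $W\otimes W'\otimes N$. This says that their matrix entries commute in $\operatorname{End}(N)$. So the entries of all the $e_a^W$ generate a *commutative* $F$-algebra $R\subset\operatorname{End}(N)$. Moreover, (F2) and (F3) give
$$e_c^{W\otimes W'}=\sum_{a+b=c}e_a^We_b^{W'}\qquad\text{and}\qquad e_0^{\mathbf 1}=1.$$

Every representation is a subquotient of a sum of tensor powers of $W_0$. Therefore $e_a^W=0$ for $a\notin X$, and $R$ is generated by the entries of the $e_a^{W_0}$ with $a\in S$. For a point $t$ of $T$ with values in an $R$-algebra, the operators $\sum_at(a)e_a^W$ form a tensor automorphism of the forgetful functor. By Tannaka duality they define a homomorphism
$$\rho:T_R\longrightarrow G_R.$$

Let $E=\prod_{a\in S}\operatorname{End}(W_0)$, an affine space on which $G$ acts by conjugation. The entries of the $e_a^{W_0}$ define a surjection $\mathscr O(E)\to R$. Since the projectors commute with $G$, this makes $N$ an equivariant $\mathscr O(E)$-module. The annihilator of $\nu$ therefore cuts out a nonempty $G$-stable closed subscheme $Y\subset E$, contained in $\operatorname{Spec}R$. We have an equivariant isomorphism $\mathscr O(Y)\simeq R\nu\subset N$, and hence
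$$\mathscr O(Y)^G=F.\tag{3.3}$$
Each $y\in Y(F)$ gives a homomorphism $\rho_y:T\to G$.

### 3.c. The weights

We compare the bound in (F3) with the number of independent permutations in a tensor power. The linear independence used below is known [RSS]; we recall an argument that works over any field.

**Lemma 3.4.** *For $r\geq1$, the permutations of the factors span a subspace of $\operatorname{End}((F^r)^{\otimes n})$ of dimension at least $r^{2n}/\binom{n+r^2-1}{n}$.*

*Proof.* Let $\pi\in\mathfrak S_n$ have no decreasing subsequence of length $r+1$. Let $w(i)\in\{1,\dots,r\}$ be the length of the longest decreasing subsequence of $\pi$ ending at $i$. Then $\pi$ is increasing on each fiber of $w$. So it is the lexicographically first permutation that carries the basis tensor indexed by $w$ to the one indexed by $w\circ\pi^{-1}$. By triangularity, these permutations are linearly independent.

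By the Robinson–Schensted correspondence their number is $\sum_\lambda f_\lambda^2$. Here $\lambda$ runs over the partitions of $n$ with at most $r$ parts, and $f_\lambda$ is the dimension of the corresponding complex representation of $\mathfrak S_n$. Let $d_\lambda$ be the dimension of the corresponding representation of $\mathrm{GL}_r(\mathbb C)$. Then
$$\sum_\lambda f_\lambda d_\lambda=r^n\qquad\text{and}\qquad\sum_\lambda d_\lambda^2=\dim\operatorname{Sym}^n(\mathbb C^{r^2}),$$
and the Cauchy–Schwarz inequality finishes the proof. ∎

*Proof of theorem 3.1(a).* Fix any $y\in Y(F)$. Let $W_a\subset W$ be the weight spaces for $\rho_y$. Fix $a$, put $r=\dim W_a$, and suppose $r\geq1$. Consider
$$U=W^{\otimes n}\otimes(W^\vee)^{\otimes n}=\operatorname{End}(W^{\otimes n}),\qquad\mathbf a=(a,\dots,a,-a,\dots,-a)\in\Gamma^{2n}.$$
Each $\pi\in\mathfrak S_n$ is an invariant vector of $U$, that is, a morphism $\mathbf 1\to U$. Let
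$$x_\pi\in H_{\mathbf a}(W,\dots,W,W^\vee,\dots,W^\vee)$$
be the $\mathbf a$-component of $H(\pi)(\nu)\in H(U)$.

The inclusion $\mathbf 1\subset\mathscr O$ induces a map $H(U)\to H(U\otimes\mathscr O)\simeq U\otimes N$. It sends $H(\pi)(\nu)$ to $\pi\otimes\nu$. By the axioms it respects the first $2n$ indices of the decompositions. So by lemma 3.2 it sends $x_\pi$ to
$$e\cdot(\pi\otimes\nu)\in U\otimes R\nu,$$
where $e$ is the product of the projectors $e_a^W$ on the first $n$ factors and $e_{-a}^{W^\vee}$ on the last $n$.

Now evaluate $R\nu\simeq\mathscr O(Y)$ at $y$. The result is the component of $\pi$ in
$$W_a^{\otimes n}\otimes\bigl((W^\vee)_{-a}\bigr)^{\otimes n}=\operatorname{End}(W_a^{\otimes n}),$$
which is the permutation $\pi$ acting on $W_a^{\otimes n}$. Thus a linear map carries the span of the $x_\pi$ onto the span of these permutations. By (F3) and lemma 3.4,
$$m_a(W)^{2n}\geq r^{2n}\Big/\binom{n+r^2-1}{n}.$$
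The denominator is polynomial in $n$, so letting $n\to\infty$ gives $m_a(W)\geq\dim W_a$.

This holds for every $a\in\Gamma$, and both sides have sum $\dim W$. Hence equality holds throughout. In particular the weights of $W_0$ generate $X$, so $\rho_y$ is a closed embedding. ∎

### 3.d. Symmetries

We use the rigidity of diagonalizable groups. For two homomorphisms from such a group to a smooth affine group over a base scheme, the transporter is smooth over the base [SGA3, exp. XI, §5]. In a family of such homomorphisms, the conjugacy class is therefore locally constant.

*Proof of theorem 3.1(b).* The scheme $T_{\mathrm{red}}\times Y_{\mathrm{red}}$ is reduced. So $\rho$ restricts to a family of homomorphisms from $T_{\mathrm{red}}$ to the smooth group $G_{\mathrm{red}}$, parametrized by $Y_{\mathrm{red}}$. By rigidity, each $G(F)$-conjugacy class cuts out an open and closed subset of $Y$. Its characteristic function is an idempotent fixed by $G(F)$, hence by $G$. By (3.3), all the restrictions $\rho_y|_{T_{\mathrm{red}}}$ are conjugate.

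Let $\sigma$ be a symmetry, realized by $\theta$. On $N$, the automorphism $\theta$ preserves the line $F\nu$, and by naturality
$$(1\otimes\theta)\,e_a^W\,(1\otimes\theta)^{-1}=e_{\sigma a}^W.$$
So the permutation of the factors of $E$ by $\sigma$ preserves the annihilator of $\nu$. Thus if $y=(y_a)_{a\in S}$ lies in $Y(F)$, so does $y'=(y_{\sigma a})_{a\in S}$. We have $\rho_{y'}(t)=\rho_y(t\circ\sigma^{-1})$, and $\rho_{y'}$ is conjugate to $\rho_y$ on $T_{\mathrm{red}}$. ∎

## 4. Vanishing cycles

It remains to prove proposition 1.2 and to construct a fusion functor on $\langle P\rangle$. All vanishing cycles below are taken after base change to $\Omega$. For a function $f$ on an open subset of $A_\Omega$, we view $df$ as a map to $V$. Then
$$d(f\circ s)(\mathbf x)=\bigl(df(s\mathbf x),\dots,df(s\mathbf x)\bigr)\in V^n.\tag{4.1}$$

### 4.a. The convolution category

*Proof of proposition 1.2.* Let $Q_1,Q_2$ be perverse. Let $\Lambda\supset\operatorname{SS}(Q_1*Q_2)$ be the closed subset described in (C5). It is finite over a neighborhood $V^\circ$ of $\xi$. If $Q_1$ is negligible, its fiber over $\xi$ is empty. Hence the complexes with negligible perverse cohomology form a tensor ideal.

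We claim that ${}^pH^i(Q_1*Q_2)$ is always negligible for $i\neq0$. Fix $c\in A(\Omega)$ and local parameters $z_1,\dots,z_g$ at $c$. Write $\xi=\sum_j\xi_j\,dz_j(c)$, and put
$$f=\sum_j\xi_jz_j+q(z),$$
where $q$ is a general polynomial with terms of degrees two and three. At any point $x\neq c$ near $c$, the linear map $q\mapsto dq(x)$ is surjective. Since $\dim\Lambda|_{V^\circ}\leq g$, a dimension count shows that the graph of $df$ meets $\Lambda|_{V^\circ}$ in finitely many points. After shrinking the domain of $f$, it meets $\Lambda$ at most in $(c,\xi)$.

By (4.1) and (C4), the graph of $d(f\circ s)$ then meets $\operatorname{SS}(Q_1\boxtimes Q_2)$ in finitely many points. So $\phi_{f\circ s}(Q_1\boxtimes Q_2)$ is perverse with finite support, and its direct image $\phi_f(Q_1*Q_2)$ is perverse. Therefore $\phi_f({}^pH^i(Q_1*Q_2))=0$ for $i\neq0$. By (C2) and (C3), the point $(c,\xi)$ is not in the singular support of ${}^pH^i(Q_1*Q_2)$. As $c$ was arbitrary, the claim follows.

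The category $\mathrm M(A)$ is the heart of the Verdier quotient by the above ideal [GL, prop. 3.6.1]. We have shown that it is stable under convolution. So it is a rigid abelian tensor category with $\operatorname{End}(\delta_0)=F$.

Suppose $F=\overline{\mathbb Q}_\ell$. Since $R\Gamma(A_{\bar k},-)$ is a tensor functor on $D^b_c(A,F)$, the categorical dimension of $Q$ is $\chi(Q)$, a nonnegative integer. Hence $\mathrm M(A)$ is Tannakian [De, th. 7.1].

Suppose $F=\overline{\mathbb F}_\ell$. Let $\mathscr L$ be the tautological local system of rank one over $\mathbb F_\ell[[T_\ell A]]$. By [RS, cor. 1.6], for a perverse $\mathbb F_\ell$-sheaf $Q$ the complex $R\Gamma(A_{\bar k},Q\otimes\mathscr L)$ is generically concentrated in degree zero, of rank $\chi(Q)$. By restriction of scalars, the same holds over finite extensions of $\mathbb F_\ell$. The Künneth formula shows that its generic fiber is a fiber functor over an extension field of $F$. This is our only use of [RS].

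In both cases the finitely generated category $\langle P\rangle$ has a fiber functor over the algebraically closed field $F$ [De, cor. 6.20], and the proposition follows. ∎

### 4.b. An intersection number

From now on, fix local parameters $z_1,\dots,z_g$ at the origin that are defined over $k$. Write $\xi=\sum_j\xi_j\,dz_j(0)$ with $\xi_j\in K$, and put
$$f=\sum_j\xi_jz_j.$$
This function is defined over $K$. Although $df$ need not agree with the invariant form $\xi$ away from the origin, the two give the same intersection numbers on the fiber $s^{-1}(0)$.

**Lemma 4.2.** *Let $Q_1,\dots,Q_n$ be perverse sheaves on $A$, let $Q=Q_1\boxtimes\cdots\boxtimes Q_n$, and let $\mathbf a\in A(\Omega)^n$ satisfy $s(\mathbf a)=0$. Near $\mathbf a$, the graph of $d(f\circ s)$ meets $\operatorname{SS}(Q)$ at most over $\mathbf a$, and*
$$\bigl(\operatorname{CC}(Q)\cdot d(f\circ s)\bigr)_{\mathbf a}=m_{a_1}(Q_1)\cdots m_{a_n}(Q_n).$$

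*Proof.* By (C4), the right hand side is the local intersection number of $\operatorname{CC}(Q)$ with the constant section $(\xi,\dots,\xi)$. So it suffices to compare the two sections against a product $\Lambda_1\times\cdots\times\Lambda_n$, where each $\Lambda_i\subset(A\times V)_{\bar k}$ is integral of dimension $g$ and contains $(a_i,\xi)$.

Restrict to a dense open subset of $V_{\bar k}$ over which all the $\Lambda_i$ are finite and flat. Then their product is Cohen–Macaulay. So is the possibly nonreduced scheme
$$M=\Lambda_1\times_V\cdots\times_V\Lambda_n\subset A^n\times V,$$
which has pure dimension $g$.

The point $(\mathbf a,\xi)\in M(\Omega)$ lies over the generic point of $V$. It is therefore a geometric generic point of a component $M'$ of $M_{\mathrm{red}}$, and it lies on no other component. Since $s(\mathbf a)=0$, the morphism $s$ vanishes identically on $M'$.

Now extend scalars to $\Omega$, and let $B$ be the local ring of $M_\Omega$ at the closed point $(\mathbf a,\xi)$. Use coordinates $(\mathbf x,v)$ on $A^n\times V$. By (4.1), the two scheme-theoretic intersections are cut out in $B$ by the two $g$-tuples of functions
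$$v-df(s\mathbf x)\qquad\text{and}\qquad v-\xi.$$
These agree modulo the nilradical, because $s$ vanishes on $M'$ and $df(0)=\xi$. The second tuple is a system of parameters, so the first is one too. This shows that the intersection is isolated.

In a Cohen–Macaulay local ring, the colength of a parameter ideal equals its multiplicity. By the associativity formula, that multiplicity depends only on the image of the ideal in $B_{\mathrm{red}}$ [Ma, th. 14.7 and 17.11]. So the two colengths are equal. They are the required intersection numbers, since $\Lambda_1\times\cdots\times\Lambda_n$ is Cohen–Macaulay [Fu, prop. 7.1]. ∎

### 4.c. The fusion functor

For $Q\in D^b_c(A,F)$, put
$$H(Q)=H^0\bigl(\phi_f(Q)_0\bigr).$$

**Proposition 4.3.** *The functor $H$ induces a fusion functor on $\langle P\rangle\simeq\operatorname{Rep}(G)$, for the group $\Gamma=A(\Omega)$ and the integers $m_a$ of section 1.c. Every element of $\operatorname{Aut}(\Omega/K)$ acts on $\Gamma$ as a symmetry.*

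*Proof.* Let $Q$ be perverse. By (C3) and lemma 4.2 with $n=1$, the complex $\phi_f(Q)_0$ lies in degree zero and has dimension at most $m_0(Q)$. So $H$ factors through the Verdier quotient of section 4.a and is exact on $\mathrm M(A)$. Clearly $H(\delta_0)=F$.

Now let $Q_1,\dots,Q_n$ be arbitrary complexes. By (4.1), (C1) and (C4), the restriction of $\phi_{f\circ s}(Q_1\boxtimes\cdots\boxtimes Q_n)$ to $s^{-1}(0)$ is supported on the finite set of $\mathbf a$ such that $(a_i,\xi)\in\operatorname{SS}(Q_i)$ for all $i$. Since $s$ is proper, we obtain
$$H(Q_1*\cdots*Q_n)=\bigoplus_{s(\mathbf a)=0}H^0\bigl(\phi_{f\circ s}(Q_1\boxtimes\cdots\boxtimes Q_n)_{\mathbf a}\bigr).\tag{4.4}$$
Define $H_{\mathbf a}(Q_1,\dots,Q_n)$ to be the summand at $\mathbf a$, and to be zero if $s(\mathbf a)\neq0$.

These decompositions are natural for morphisms in $D^b_c(A,F)$. The left hand side of (4.4) factors through the Verdier quotient in each variable, so they remain natural there. The commutativity constraint for convolution comes from permuting the factors of $A^n$, which preserves $f\circ s$. This proves (F1).

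For (F2), write $s=s'\circ r$, where $r:A^n\to A^{n-1}$ adds the first two coordinates. Then $\phi_{f\circ s'}\circ Rr_*\simeq Rr_*\circ\phi_{f\circ s}$, compatibly with (4.4). For a complex with finite support, each stalk of the direct image is the sum of the stalks along the fiber. This is (F2).

Let the $Q_i$ be perverse. By (C3) and lemma 4.2, each summand in (4.4) satisfies
$$\dim H_{\mathbf a}(Q_1,\dots,Q_n)+\operatorname{Sw}H_{\mathbf a}(Q_1,\dots,Q_n)=m_{a_1}(Q_1)\cdots m_{a_n}(Q_n).$$
Swan conductors are nonnegative, so the inequality in (F3) holds. The identity $\sum_am_a(Q)=\dim\omega(Q)$ follows from (1.3) and proposition 1.2. The identity $m_{-a}(Q^\vee)=m_a(Q)$ holds because characteristic cycles are conic and invariant under Verdier duality. Also $m_0(\delta_0)=1$, which completes (F3).

Finally, let $\sigma\in\operatorname{Aut}(\Omega/K)$. It preserves the numbers $m_a(Q)$. It acts on the henselization of $\Omega[t]$ at $t=0$, fixing $t$, and we extend it to an algebraic closure of the fraction field. Our sheaves, the function $f$, the sum morphisms and the origin are all defined over $K$. So transport of structure gives an $F$-linear automorphism of the functor $H$. It is compatible with proper direct images, and hence carries the summand at $\mathbf a$ in (4.4) to the summand at $\sigma\mathbf a$. ∎

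*Proof of theorem 1.4.* Apply theorem 3.1 to this fusion functor and the faithful representation $\omega(P)$. This gives the embedding, part (a), and the first claim of (b). If $F=\overline{\mathbb Q}_\ell$ or $X$ has no $\ell$-torsion, then $T$ is reduced. The faithful action of $\operatorname{Gal}(\gamma)$ on $T$ then has its image in the subgroup $W(G,T)\subset\operatorname{Aut}(T)$. ∎

## References

[Ba] O. Barrett, *The singular support of an $\ell$-adic sheaf*, arXiv:2309.02587.

[Be] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. **22** (2016), 1797–1819.

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque **100** (1982).

[De] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990, 111–195.

[FFK] A. Forey, J. Fresán and E. Kowalski, *Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution*, arXiv:2109.11961.

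[Fu] W. Fulton, *Intersection theory*, 2nd ed., Springer, 1998.

[GL] O. Gabber and F. Loeser, *Faisceaux pervers $\ell$-adiques sur un tore*, Duke Math. J. **83** (1996), 501–606.

[Il] L. Illusie, *Autour du théorème de monodromie locale*, Astérisque **223** (1994), 9–57.

[JKLM] A. Javanpeykar, T. Krämer, C. Lehn and M. Maculan, *The monodromy of families of subvarieties on abelian varieties*, arXiv:2210.05166.

[Kr1] T. Krämer, *Characteristic cycles and the microlocal geometry of the Gauss map, I*, Ann. Sci. Éc. Norm. Supér. **55** (2022), 1475–1527.

[Kr2] T. Krämer, *Characteristic cycles and the microlocal geometry of the Gauss map, II*, J. Reine Angew. Math. **774** (2021), 53–92.

[KW] T. Krämer and R. Weissauer, *Vanishing theorems for constructible sheaves on abelian varieties*, J. Algebraic Geom. **24** (2015), 531–568.

[La] V. Lafforgue, *Shtukas for reductive groups and Langlands correspondence for function fields*, Proc. ICM 2018, arXiv:1803.03791.

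[LZ] V. Lafforgue and X. Zhu, *Décomposition au-dessus des paramètres de Langlands elliptiques*, arXiv:1811.07976.

[LS] B. Lawrence and W. Sawin, *The Shafarevich conjecture for hypersurfaces in abelian varieties*, arXiv:2004.09046.

[Ma] H. Matsumura, *Commutative ring theory*, Cambridge Univ. Press, 1986.

[RSS] K. N. Raghavan, P. Samuel and K. V. Subrahmanyam, *RSK bases and Kazhdan–Lusztig cells*, Ann. Inst. Fourier **62** (2012), 525–569.

[RS] A. Roy Choudhury and K. V. Shuddhodan, *Artin vanishing along the $\ell$-adic tower of an abelian variety*, arXiv:2609.35404.

[Sa1] T. Saito, *The characteristic cycle and the singular support of a constructible sheaf*, Invent. Math. **207** (2017), 597–695.

[Sa2] T. Saito, *Characteristic cycle of the external product of constructible sheaves*, Manuscripta Math. **154** (2017), 1–12.

[Sa3] T. Saito, *Characteristic cycles of constructible sheaves and microlocalization*, preprint, June 2026.

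[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes II*, Lecture Notes in Math. **152**, Springer, 1970.

[UYZ] N. Umezaki, E. Yang and Y. Zhao, *Characteristic class and the $\varepsilon$-factor of an étale sheaf*, Trans. Amer. Math. Soc. **373** (2020), 6887–6927.

[We1] R. Weissauer, *Vanishing theorems for constructible sheaves on abelian varieties over finite fields*, Math. Ann. **365** (2016), 559–578.

[We2] R. Weissauer, *Why certain Tannaka groups attached to abelian varieties are almost connected*, arXiv:1207.4039.
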